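# Short proofs of existence and spatial limit theorems for particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give short proofs of Penrose's theorems on finite-range particle systems with bounded rates and a Polish state space at each site: existence and uniqueness, the law of large numbers, the central limit theorem and the functional central limit theorem. The only estimate on the spread of influence that we need is a first-moment count of chains of Poisson arrivals. The simpler argument also lowers the moment assumption in the functional central limit theorem from order $8+\varepsilon$ to order $2+\varepsilon$.

## Contents

1. Introduction
2. The existence theorem
3. Spatial limit theorems
4. An example
5. Proof of Theorem 2.1
6. Proof of the limit theorems

## 1. Introduction

In an interacting particle system, every site of a graph carries a state, and at random times the states near a site are changed by a rule that consults only those states. Penrose [17] showed that bounded rates and bounded degrees suffice to define such a process uniquely, without any compactness of the local state space. For systems on $\mathbb Z^d$ he then proved limit theorems for sums of a local observable over growing windows, culminating in a functional central limit theorem (CLT). These results apply to many models of deposition and packing, on the lattice and in the continuum.

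We reprove all four theorems of [17] in their full generality, keeping their numbering. The starting point is that the expected number of chains of $k$ successive updates leading to a given site is at most $C^k/k!$. The proof then has three parts.

First, the finite systems stabilize, and their limit is the required process. Duhamel's formula shows that every semigroup with the prescribed generator is this same limit. This replaces the construction by generations, the infinite-volume calculation of the generator and the Taylor series argument for uniqueness in [17].

Second, one truncation reduces the law of large numbers (LLN), the convergence of covariances and the CLT to the case of a bounded, finitely dependent field. In [17] the LLN and CLT are deduced from a general limit theorem in [16], and the covariances are treated separately.

Third, we write the centred sum as a martingale plus a time integral. A textbook maximal inequality controls the martingale, and a variance bound at a single time controls the integral. This is the main saving. It removes the expansion of fourth moments over quadruples of sites, and with it the need for more than eight moments.

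Sections 2 and 3 contain the statements and discuss earlier work, and Section 4 gives an example. The proofs, in Sections 5 and 6, use no result from [16] or [17].

## 2. The existence theorem

### 2.1. The framework

Let $X$ be a Polish space and $V$ the vertex set of a finite or countable graph of bounded degree. Give $X^V$ the product topology and its Borel $\sigma$-field. Let $\mathcal N_v$ consist of $v$ and its neighbours, and put $\mathcal N_A:=\bigcup_{v\in A}\mathcal N_v$.

For each $v$ we are given a jump kernel $\alpha_v^*$ on $X^{\mathcal N_v}$. We assume that all the measures $\alpha_v^*(y,\cdot)$ have total mass at most $c$, for one constant $c\in(0,\infty)$. Write $x|v|y$ for the configuration obtained from $x\in X^V$ by substituting $y$ on $\mathcal N_v$. For bounded measurable $f$, set

$$G_vf(x):=\int\big(f(x|v|y)-f(x)\big)\,\alpha_v^*(x|_{\mathcal N_v},dy).$$

For finite $A\subseteq V$, the bounded operator $G^A:=\sum_{v\in A}G_v$ generates a pure jump process with semigroup $P_t^A:=e^{tG^A}$.

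Let $\mathcal C$ be the space of bounded measurable functions of finitely many coordinates, and let $\|\cdot\|$ be the supremum norm. If $f$ depends only on the coordinates in $\Lambda$, then $G_vf$ depends only on those in $\Lambda\cup\mathcal N_v$, and it vanishes unless $v\in\mathcal N_\Lambda$. Hence $G:=\sum_{v\in V}G_v$ maps $\mathcal C$ into itself, as does each $P_t^A$.

A *transition semigroup* is a family $P_tf(x)=\int f(y)\,\mu_t(x,dy)$, $t\ge0$, where the $\mu_t$ are probability kernels, $P_0$ is the identity and $P_{s+t}=P_sP_t$. It *has generator $G$ on $\mathcal C$* if

$$\lim_{t\downarrow0}\|t^{-1}(P_tf-f)-Gf\|=0,\qquad f\in\mathcal C.$$

### 2.2. Existence and uniqueness

**Theorem 2.1.** (Existence and uniqueness) *Exactly one transition semigroup $(P_t)$ on $X^V$ has generator $G$ on $\mathcal C$. If $W_n$ are finite sets with $\liminf_n W_n=V$, then*

$$\|P_t^{W_n}f-P_tf\|\to0,\qquad f\in\mathcal C,\ t\ge0.\tag{2.1}$$

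*Moreover, there are a filtration $(\mathcal G_t)$ and adapted processes $(\xi_t^x,t\ge0)$, $x\in X^V$, right-continuous with left limits, such that $\xi_0^x=x$ and the conditional law of $\xi^x_{s+t}$ given $\mathcal G_s$ is $\mu_t(\xi_s^x,\cdot)$.*

The construction from Poisson processes goes back to Harris [7]. We take from [17] the use of a randomization lemma to handle general $X$, and the idea of a cluster of influencing sites. For finite $X$, Swart [19, Chapter 4] bases the construction on a first-moment bound for such clusters, as we do. Guha Mazumder [6] extends the construction in [17] to unbounded degrees and rates, but does not treat uniqueness. Our uniqueness proof combines the usual comparison of two semigroups [5, Section 1.6] with a pathwise counterpart of Liggett's bound on total influence [13, Theorem I.3.9].

## 3. Spatial limit theorems

### 3.1. Further assumptions and notation

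Now take $V=\mathbb Z^d$ and $\mathcal N_v=v+\mathcal N$, where $\mathcal N$ is finite, symmetric and contains the origin $\mathbf 0$. Assume that each $\alpha_v^*$ is the translate of $\alpha^*_{\mathbf 0}$.

Let $\mathcal B$ be the family of non-empty finite subsets of $\mathbb Z^d$, and fix a probability measure $\nu$ on $X$. Write $\xi_t^A$ (for $A\in\mathcal B$) and $\xi_t$ for the processes with generators $G^A$ and $G$, started from independent states with law $\nu$.

Fix a measurable function $H:X^{\mathcal N}\to\mathbb R$, and define

$$H_v(x):=H\big((x(v+z))_{z\in\mathcal N}\big),\qquad S^A(x):=\sum_{v\in A}H_v(x),$$

$$m_\gamma(t):=\sup_{A\in\mathcal B}E|H_{\mathbf 0}(\xi_t^A)|^\gamma,\qquad U_A(t):=|A|^{-1/2}\big(S^A(\xi_t^A)-ES^A(\xi_t^A)\big).$$

Throughout, $(A_n)$ is a sequence in $\mathcal B$ such that

$$|\mathcal N_{A_n}\setminus A_n|/|A_n|\to0,\qquad |A_n|\to\infty.\tag{3.1}$$

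We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

### 3.2. Limit theorems

**Theorem 3.1.** (LLN) *Let $\tau>0$. If $m_\gamma(\tau)<\infty$ for some $\gamma>1$, then $|A_n|^{-1}S^{A_n}(\xi_\tau^{A_n})\to EH_{\mathbf 0}(\xi_\tau)$ in $L^1$.*

**Theorem 3.2.** (CLT) *Let $I\subseteq[0,\infty)$ and $\gamma>2$, and suppose that $m_\gamma(t)<\infty$ for each $t\in I$. For $s,t\in I$, the series*

$$\sigma(s,t):=\sum_{z\in\mathbb Z^d}\operatorname{Cov}\big(H_{\mathbf 0}(\xi_s),H_z(\xi_t)\big)\tag{3.2}$$

*is absolutely convergent, and $\operatorname{Cov}(U_{A_n}(s),U_{A_n}(t))\to\sigma(s,t)$. The processes $(U_{A_n}(t),t\in I)$ converge, in the sense of finite-dimensional distributions, to a centred Gaussian process with covariance $\sigma$.*

Let $D[0,\tau]$ be the Skorohod space, and for $g\in D[0,\tau]$ put $\operatorname{osc}_\delta(g):=\sup_{|t-s|\le\delta}|g(t)-g(s)|$.

**Theorem 3.3.** (Functional CLT) *Let $\tau>0$, and suppose that $\sup_{t\le\tau}m_\gamma(t)<\infty$ for some $\gamma>2$. Then there is a constant $K$ such that*

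$$\|\operatorname{osc}_\delta(U_A)\|_2\le K\big(\delta+|A|^{-1}\big)^{1/2-1/\gamma},\qquad A\in\mathcal B,\ 0<\delta\le1.\tag{3.3}$$

*The processes $U_{A_n}$ converge weakly in $D[0,\tau]$ to a centred Gaussian process with covariance $\sigma$ and continuous paths.*

### 3.3. Remarks

1. Theorem 3.3 is stated in [17] for $\gamma>8$. The windows there must also satisfy a regularity condition, numbered (3.5) in [17], which we do not need.

2. If $\mathcal N\ne\{\mathbf 0\}$, the second condition in (3.1) follows from the first, since $\mathcal N_A\setminus A$ is never empty. If $\mathcal N=\{\mathbf 0\}$, it is needed to exclude constant sequences, and is implicit in [17].

3. The tightness argument in [17], which draws on Doukhan, Lang, Louhichi and Ycart [4], arrives at the bound
$$E|U_{A_n}(t)-U_{A_n}(s)|^4\le K\big(|t-s|^\alpha/|A_n|+|t-s|^{2\alpha}\big),\qquad \tfrac12<\alpha<1.$$
Such a bound needs supplementing at very short time scales. Indeed, the indicator of a uniformly placed interval of length $|A_n|^{-1/(1-\alpha)}$ satisfies it, and these indicators are not tight. Estimate (3.3) covers all scales at once.

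4. Proving tightness through a martingale and a drift is classical for fluctuation fields; see Holley and Stroock [8] and Kipnis and Landim [11, Chapter 11]. Here we assume nothing about the sizes of jumps. What allows us to use the method is that the forward equation converts moments at fixed times into moments of jumps (Lemma 6.3).

5. Lemma 6.1 uses the same truncation as [17, Lemma 7.2]. By keeping track of the norms we can apply it to approximation errors and to the drift, as well as to $H$. Approximation by finitely dependent fields is standard, and the cumulant argument for such fields is that of Janson [9].

6. The functional CLT in [4] concerns monotone systems with finite $X$. Qi [18] and Onaran, Bobrowski and Adler [15] prove functional CLTs for spatial birth and death processes. Błaszczyszyn, Yogeshwaran and Yukich [3] prove CLTs for particle systems on spatial random graphs, using factorial moment expansions and cumulants. We know of no treatment of Theorem 3.3 in the present generality other than [17].

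## 4. An example

Consider lattice ballistic deposition with blocks of random height. Here $X=[0,\infty)$ and all heights start at zero. At rate $c$, the height at $v$ is replaced by the largest height in $\mathcal N_v$ plus an independent copy of a random variable $h\ge0$. Let $H_v(x)=x(v)$.

In the terminology of Section 5, the height at $v$ is the sum of the block heights along some chain from $v$. Block heights are independent of arrival times, so summing over chains and using Lemma 5.1(a) gives

$$\sup_{t\le\tau}m_\gamma(t)\le E[h^\gamma]\sum_{k\ge1}k^\gamma\frac{(bc\tau)^k}{k!},\qquad\gamma\ge1.$$

Thus the total height satisfies the functional CLT whenever $E[h^\gamma]<\infty$ for some $\gamma>2$. If $E[h^2]=\infty$, its variance is infinite, so no exponent below $2$ can suffice in Theorems 3.2 and 3.3. We do not address the case $\gamma=2$.

## 5. Proof of Theorem 2.1

For any probability kernel $\mu$ on a Polish space, there is a jointly measurable $\psi$ such that $\psi(y,\vartheta)$ has law $\mu(y,\cdot)$ when $\vartheta$ is uniform on $[0,1]$ (see [10, Lemma 3.22]). Apply this to $c^{-1}\alpha_v^*(y,\cdot)$, with the missing mass placed at $y$. We obtain maps $\Psi_{v,u}:X^V\to X^V$, which read and change only the coordinates in $\mathcal N_v$, such that

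$$G_vf(x)=c\int_0^1\big(f(\Psi_{v,u}x)-f(x)\big)\,du.\tag{5.1}$$

Attach to the sites independent Poisson processes of intensity $c$ on $(0,\infty)\times[0,1]$. A point $(t,u)$ of the process at $v$ is an *arrival* at $v$, with time $t$ and mark $u$. Almost surely all arrival times are distinct. Let $\mathcal G_t$ be generated by the arrivals up to time $t$.

For finite $A$, define $\xi_t^{A,x}$ by starting from $x$ and applying $\Psi_{v,u}$ at each arrival $(t,u)$ at a site $v\in A$. By (5.1), this is the jump process with semigroup $(P^A_t)$.

Write $v\sim w$ if $\mathcal N_v\cap\mathcal N_w\ne\emptyset$, and let $b:=\sup_v|\{w:w\sim v\}|<\infty$. Given $\tau>0$, a *chain of length $k$ from $v$* is a sequence of $k\ge0$ arrivals whose sites and times satisfy

$$v\sim w_1\sim\cdots\sim w_k,\qquad \tau\ge t_1>\cdots>t_k.$$

The *cluster* $C_{v,\tau}$ consists of $v$ and the final sites of all chains from $v$.

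**Lemma 5.1.** (a) *The expected number of chains of length $k$ from $v$ is at most $(bc\tau)^k/k!$. In particular, $E|C_{v,\tau}|\le e^{bc\tau}$.*

(b) *Let $A,A'$ be finite sets with $A\cap C_{v,\tau}=A'\cap C_{v,\tau}$, and let $x,x'$ agree on $\mathcal N_{C_{v,\tau}}$. Then $\xi_t^{A,x}$ and $\xi_t^{A',x'}$ agree on $\mathcal N_v$ for all $t\le\tau$.*

*Proof.* (a) There are at most $b^k$ sequences of sites. The factorial moment measures of a Poisson process are the powers of its intensity measure, so each sequence carries on average $c^k\tau^k/k!$ chains.

(b) Suppose not, and let $t_1\le\tau$ be the first time at which the processes differ on $\mathcal N_v$. They agree there initially, so $t_1$ is the time of an arrival at some $w_1\in A\cup A'$ with $w_1\sim v$. Then $w_1\in C_{v,\tau}$, so both processes use this arrival. They must therefore have differed on $\mathcal N_{w_1}$ before $t_1$, although they agree there initially. Repeating the argument produces arbitrarily long chains from $v$ with sites in $A\cup A'$. This is impossible, since these sites have finitely many arrivals by time $\tau$. ∎

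*Proof of Theorem 2.1.* **Construction.** By Lemma 5.1(a), after discarding a null set we may assume that all clusters are finite. By (b), $\xi_t^{A,x}(v)$ takes the same value for all sufficiently large finite $A$. Call this value $\xi_t^x(v)$, or $\xi_t^{V,x}(v)$. Part (b) then holds also when $A$ or $A'$ is $V$.

As a pointwise limit, $\xi_t^x$ is a jointly measurable function of $x$ and the arrivals up to time $t$. On each bounded time interval, each coordinate agrees with that of a finite system. Hence the paths are right-continuous with left limits. Let $\mu_t(x,\cdot)$ be the law of $\xi_t^x$, and $P_t$ the associated operator.

**Markov property.** Fix $s$, and let tildes denote objects built from the arrivals after time $s$, shifted back by $s$. For finite $A$ we have $\xi_{s+t}^{A,x}=\tilde\xi_t^{A,y}$ with $y=\xi_s^{A,x}$. When $A$ is large, it contains $\tilde C_{v,t}$, and $y$ agrees with $\xi_s^x$ on the finite set $\mathcal N_{\tilde C_{v,t}}$. So Lemma 5.1(b) gives, almost surely,

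$$\xi_{s+t}^x(v)=\tilde\xi_t^{\,\xi_s^x}(v),\qquad v\in V.$$

The shifted arrivals are independent of $\mathcal G_s$ and have the original law. This proves the Markov property, and taking expectations gives $P_{s+t}=P_sP_t$.

**Generator.** Let $f\in\mathcal C$. For large finite $A$ we have $G^Af=Gf$ and $(G^A)^2f=G^2f$. Since each $P_s^A$ is a contraction,

$$\|P_t^Af-f-tGf\|=\Big\|\int_0^t(t-s)P_s^AG^2f\,ds\Big\|\le\tfrac12t^2\|G^2f\|.$$

By bounded convergence, $P_t^Af\to P_tf$ pointwise as $A\uparrow V$. So $P_t$ satisfies the same bound, and has generator $G$ on $\mathcal C$.

**Uniqueness and approximation.** Let $(Q_t)$ be any transition semigroup with generator $G$ on $\mathcal C$. Fix $t>0$, a finite set $A$, and $f\in\mathcal C$ depending on the coordinates in a finite set $\Lambda$. Put $g_s:=P^A_{t-s}f\in\mathcal C$.

For $g\in\mathcal C$, the map $s\mapsto Q_sg$ is norm continuous, because $\|Q_{s+h}g-Q_sg\|\le\|Q_hg-g\|$. Hence $s\mapsto Q_sg_s$ is norm continuous. The identity

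$$Q_{s+h}g_{s+h}-Q_sg_s=Q_s(Q_hg_s-g_s)+Q_{s+h}(g_{s+h}-g_s)$$

shows that its right derivative is $Q_s(G-G^A)g_s$. By the mean value inequality,

$$\|Q_tf-P_t^Af\|\le t\sup_{r\le t}\sum_{w\notin A}\|G_wP_r^Af\|.\tag{5.2}$$

Let $\Gamma$ be the set of $w$ such that $w\sim w'$ for some $w'\in\bigcup_{v\in\Lambda}C_{v,t}$. By Lemma 5.1(a), $E|\Gamma|\le b|\Lambda|e^{bct}$. By Lemma 5.1(b), if $w\notin\Gamma$ and $r\le t$, then changing $x$ on $\mathcal N_w$ does not change $f(\xi_r^{A,x})$. Thus (5.1) gives $\|G_wP_r^Af\|\le2c\|f\|P[w\in\Gamma]$, and (5.2) yields

$$\|Q_tf-P_t^Af\|\le2ct\,\|f\|\,E|\Gamma\setminus A|.$$

With $A=W_n$, the right side tends to zero by dominated convergence. Taking $Q=P$ proves (2.1). For general $Q$ we conclude that $Q_t=P_t$ on $\mathcal C$, and $\mathcal C$ determines probability measures on $X^V$. ∎

## 6. Proof of the limit theorems

Choose the maps $\Psi_{v,u}$ to be translates of $\Psi_{\mathbf 0,u}$. Build all the processes $\xi^A$, including $\xi^{\mathbb Z^d}:=\xi$, from the same arrivals and the same initial states, the latter independent of the arrivals. Fix $\tau>0$ at least as large as all the times under consideration.

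Let $B_k(v)$ be the set of sites reachable from $v$ in at most $k$ steps of the relation $\sim$, so that $|B_k(v)|\le b^k$. Let $\mathcal F_{v,k}$ be generated by the initial states and arrivals in $B_{k+1}(v)$. Then $\mathcal F_{v,k}$ and $\mathcal F_{w,k}$ are independent if $w\notin B_{2k+2}(v)$.

Let $R_v$ be the greatest length of a chain from a site of $B_1(v)$. Then $\{R_v<k\}\in\mathcal F_{v,k}$, and Lemma 5.1(a) gives

$$P[R_v\ge k]\le\varepsilon_k:=b(bc\tau)^k/k!,\qquad k\ge0.\tag{6.1}$$

If $R_v<k$, the clusters of the sites in $B_1(v)$ lie in $B_k(v)$. On this event, Lemma 5.1(b) shows that for $A\in\mathcal B\cup\{\mathbb Z^d\}$,

$$\xi_t^A(z)=\xi_t^{A\cap B_k(v)}(z),\qquad z\in\mathcal N_{B_1(v)},\ t\le\tau.\tag{6.2}$$

Call a random variable $F$ *localized at $v$* if $F\mathbf 1\{R_v<k\}$ is $\mathcal F_{v,k}$-measurable for every $k\ge1$. The right side of (6.2) is $\mathcal F_{v,k}$-measurable. Hence any measurable function of $R_v$ and finitely many of the states on the left side of (6.2) is localized at $v$.

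**Lemma 6.1.** *Let $p>2$. There is a symmetric function $\theta\ge0$ with $K_p:=\sup_v\sum_w\theta(v,w)<\infty$ such that, whenever $F,F'\in L^p$ are localized at $v,w$ respectively,*

$$|\operatorname{Cov}(F,F')|\le\theta(v,w)\|F\|_p\|F'\|_p.\tag{6.3}$$

*Consequently, if $A\in\mathcal B$ and each $F_v\in L^p$ is localized at $v$, then*

$$\operatorname{Var}\sum_{v\in A}F_v\le K_p\sum_{v\in A}\|F_v\|_p^2.\tag{6.4}$$

*Proof.* Suppose that $k=0$ or $w\notin B_{2k+2}(v)$. Then $\hat F:=F\mathbf 1\{R_v<k\}$ and $\hat F':=F'\mathbf 1\{R_w<k\}$ are independent (for $k=0$ they vanish). By (6.1) and Hölder's inequality, $\|F-\hat F\|_2\le\varepsilon_k^{1/2-1/p}\|F\|_p$, and likewise for $F'$. So

$$|\operatorname{Cov}(F,F')|=|\operatorname{Cov}(F-\hat F,F')+\operatorname{Cov}(\hat F,F'-\hat F')|\le2\varepsilon_k^{1/2-1/p}\|F\|_p\|F'\|_p.$$

Let $\theta(v,w)$ be the infimum of $2\varepsilon_k^{1/2-1/p}$ over these $k$. It is zero if $w$ lies in none of the balls about $v$. Grouping the other sites by the least $k\ge0$ with $w\in B_{2k+4}(v)$, we obtain

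$$K_p\le2\sum_{k\ge0}b^{2k+4}\varepsilon_k^{1/2-1/p}<\infty.$$

For (6.4), sum (6.3) and use $2\|F_v\|_p\|F_w\|_p\le\|F_v\|_p^2+\|F_w\|_p^2$. ∎

We next introduce the truncation used for Theorems 3.1 and 3.2. Fix $\gamma>1$, real numbers $a_1,\dots,a_\ell$, and times $t_1,\dots,t_\ell\le\tau$ with $m_\gamma(t_i)<\infty$. Put

$$Y_v^A:=\sum_{i=1}^\ell a_iH_v(\xi_{t_i}^A),\qquad Y_v:=Y_v^{\mathbb Z^d}.$$

By translation invariance there is a constant $L$ with $\|Y_v^A\|_\gamma\le L$ for all $v$ and all $A\in\mathcal B$. By Fatou's lemma, also $\|Y_v\|_\gamma\le L$. For $k\ge1$ define

$$\Omega_{v,k}:=\{R_v<k,\ |Y_v|\le k\},\qquad Z_{v,k}:=Y_v\mathbf 1_{\Omega_{v,k}}.$$

The field $(Z_{v,k})_v$ is stationary and bounded by $k$. Each $Z_{v,k}$ is $\mathcal F_{v,k}$-measurable and localized at $v$. As $k\to\infty$, we have $P[\Omega_{v,k}]\to1$ and $Z_{v,k}\to Y_v$ in $L^\gamma$.

**Lemma 6.2.** *For fixed $k$, all but $o(|A_n|)$ sites $v\in A_n$ satisfy $B_k(v)\subseteq A_n$. Moreover, for $1\le p<\gamma$,*

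$$\lim_{k\to\infty}\limsup_{n\to\infty}|A_n|^{-1}\sum_{v\in A_n}\|Y_v^{A_n}-Z_{v,k}\|_p^2=0.\tag{6.5}$$

*Proof.* The set $B_k(v)$ is the ball of radius $2k$ in the graph metric. If it is not contained in $A_n$, a shortest path from $v$ out of $A_n$ ends in $B_k(v)\cap(\mathcal N_{A_n}\setminus A_n)$. So there are at most $b^k|\mathcal N_{A_n}\setminus A_n|=o(|A_n|)$ exceptional sites. Each contributes at most $4L^2$ to the sum.

At any other site, (6.2) gives $Y_v^{A_n}=Y_v$ on $\Omega_{v,k}$. Hölder's inequality then yields

$$\|Y_v^{A_n}-Z_{v,k}\|_p=\|Y_v^{A_n}\mathbf 1_{\Omega_{v,k}^c}\|_p\le L\,P[\Omega_{\mathbf 0,k}^c]^{1/p-1/\gamma},$$

which tends to zero as $k\to\infty$. ∎

*Proof of Theorem 3.1.* Take $Y_v^A=H_v(\xi_\tau^A)$. Since $\operatorname{Var}\sum_{v\in A}Z_{v,k}\le k^2b^{2k+2}|A|$, we have

$$\Big\|\frac1{|A_n|}\sum_{v\in A_n}Y_v^{A_n}-EY_{\mathbf 0}\Big\|_1\le\frac1{|A_n|}\sum_{v\in A_n}\|Y_v^{A_n}-Z_{v,k}\|_1+\frac{kb^{k+1}}{|A_n|^{1/2}}+\|Z_{\mathbf 0,k}-Y_{\mathbf 0}\|_1.$$

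Let $n\to\infty$ and then $k\to\infty$. The first term vanishes by the Cauchy–Schwarz inequality and (6.5) with $p=1$, and the other two vanish as well. ∎

*Proof of Theorem 3.2.* The series (3.2) converges absolutely by (6.3), and $\sigma$ is symmetric by stationarity. Take $t_1,\dots,t_\ell\in I$, and set

$$T_n:=\sum_ia_iU_{A_n}(t_i),\qquad T_{n,k}:=|A_n|^{-1/2}\sum_{v\in A_n}(Z_{v,k}-EZ_{v,k}).$$

Choose $p\in(2,\gamma)$. Applying (6.4) to $F_v=Y_v^{A_n}-Z_{v,k}$, and then (6.5), gives

$$\lim_{k\to\infty}\limsup_{n\to\infty}\|T_n-T_{n,k}\|_2=0.\tag{6.6}$$

Fix $k$. The covariance of $Z_{v,k}$ and $Z_{w,k}$ vanishes unless $w\in B_{2k+2}(v)$. Hence, by the first assertion of Lemma 6.2,

$$\operatorname{Var}T_{n,k}\to s_k^2:=\sum_z\operatorname{Cov}(Z_{\mathbf 0,k},Z_{z,k}).$$

The $j$th cumulant of $\sum_{v\in A_n}Z_{v,k}$ is the sum of the joint cumulants of $Z_{v_1,k},\dots,Z_{v_j,k}$ over $(v_1,\dots,v_j)\in A_n^j$. These are bounded in terms of $j$ and $k$, and vanish when the variables split into two independent groups. So only the $O(|A_n|)$ tuples contained in $B_{j(2k+2)}(v_1)$ contribute. For $j\ge3$, the $j$th cumulant of $T_{n,k}$ is therefore $O(|A_n|^{1-j/2})$. By the method of moments, $T_{n,k}$ converges in law to $N(0,s_k^2)$.

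By (6.3), the terms of the series $s_k^2$ are bounded by $L^2\theta(\mathbf 0,z)$. Dominated convergence gives

$$\lim_{k\to\infty}s_k^2=\sum_z\operatorname{Cov}(Y_{\mathbf 0},Y_z)=\sum_{i,j}a_ia_j\sigma(t_i,t_j)=:s_\infty^2.$$

Together with (6.6), this shows that $\operatorname{Var}T_n\to s_\infty^2$ and that $T_n$ converges in law to $N(0,s_\infty^2)$. Polarization and the Cramér–Wold device complete the proof. ∎

We turn to Theorem 3.3. Assume that $m:=\sup_{t\le\tau}m_\gamma(t)<\infty$ with $\gamma>2$, and fix $A\in\mathcal B$. Constants $K$ may change from line to line but do not depend on $A$ or $\delta$.

An arrival $(s,u)$ at $w\in A$ changes $S^A(\xi^A)$ by

$$J_w(s,u):=\sum_{v\in A:\,v\sim w}\big(H_v(\Psi_{w,u}\xi^A_{s-})-H_v(\xi^A_{s-})\big).\tag{6.7}$$

This is predictable for the filtration generated by the initial states and the arrivals. For fixed $s$ we have $\xi^A_{s-}=\xi^A_s$ almost surely. So for fixed $(s,u)$, the variable $J_w(s,u)$ is almost surely equal to one localized at $w$.

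**Lemma 6.3.** *We have*

$$\sum_{w\in A}\int_0^\tau\!\!\int_0^1E|J_w(s,u)|^\gamma\,du\,ds\le K|A|.$$

*Proof.* Fix $v$ and $N>0$, and let $f:=\min(|H_v|^\gamma,N)$. The forward equation for the bounded generator $G^A$ gives

$$\int_0^\tau E\,G^Af(\xi_s^A)\,ds=Ef(\xi_\tau^A)-Ef(\xi_0^A)\le m.$$

Only the terms with $w\sim v$ occur in $G^Af$. Expand them by (5.1), move the negative terms to the right, and let $N\to\infty$. We obtain

$$c\sum_{w\in A:\,w\sim v}\int_0^\tau\!\!\int_0^1E|H_v(\Psi_{w,u}\xi_s^A)|^\gamma\,du\,ds\le(1+bc\tau)m.$$

Also $E|H_v(\xi_s^A)|^\gamma\le m$. Since (6.7) has at most $b$ summands, the result follows. ∎

We use two standard facts. The first is the maximal inequality of Novikov [14], often named after Kunita; see [12, Theorem 2.11] or [1, Theorem 4.4.23]. Let $M$ be the integral of a predictable, square-integrable function $J$ against a compensated Poisson random measure with intensity $ds\,\lambda(de)$. Then for $\gamma\ge2$ and $r<r'$,

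$$E\sup_{r\le t\le r'}|M(t)-M(r)|^\gamma\le C_\gamma\,E\Big[\Big(\int_r^{r'}\!\!\int J^2\,d\lambda\,ds\Big)^{\gamma/2}+\int_r^{r'}\!\!\int|J|^\gamma\,d\lambda\,ds\Big],\tag{6.8}$$

where $C_\gamma$ depends only on $\gamma$.

The second is [2, Theorem 15.5]. Suppose that $g_n$ are random elements of $D[0,\tau]$, that $(g_n(0))$ is tight, and that $\lim_{\delta\downarrow0}\limsup_nP[\operatorname{osc}_\delta(g_n)>\eta]=0$ for every $\eta>0$. Then $(g_n)$ is tight, and every subsequential limit has continuous paths.

*Proof of Theorem 3.3.* Let $\lambda$ be $c$ times the product of counting and Lebesgue measure on $A\times[0,1]$. Let $M$ be the compensated Poisson integral of $J$, that is,

$$M(t)=S^A(\xi_t^A)-S^A(\xi_0^A)-c\int_0^t\!\!\int_0^1\sum_{w\in A}J_w(s,u)\,du\,ds.$$

By Lemma 6.3 it is a square-integrable martingale with mean zero. Subtracting expectations, we find that

$$|A|^{1/2}\big(U_A(t)-U_A(0)\big)=M(t)+\Phi(t),\tag{6.9}$$

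where

$$\Phi(t):=c\int_0^t\!\!\int_0^1\beta(s,u)\,du\,ds,\qquad\beta(s,u):=\sum_{w\in A}\big(J_w(s,u)-EJ_w(s,u)\big).$$

For the drift, use the Cauchy–Schwarz inequality, then (6.4) with $p=\gamma$, and then Lemma 6.3 together with $\|J_w\|_\gamma^2\le1+E|J_w|^\gamma$. This gives

$$E[\operatorname{osc}_\delta(\Phi)^2]\le c^2\delta\int_0^\tau\!\!\int_0^1E[\beta(s,u)^2]\,du\,ds\le K\delta|A|.\tag{6.10}$$

For the martingale, divide $[0,\tau]$ at the multiples of $\delta$. If $[r,r']$ is one of the resulting intervals, then $ds\,d\lambda$ gives mass at most $c\delta|A|$ to $[r,r']\times A\times[0,1]$. By Hölder's inequality, the right side of (6.8) is at most

$$C_\gamma\big((c\delta|A|)^{\gamma/2-1}+1\big)\,E\int_r^{r'}\!\!\int|J|^\gamma\,d\lambda\,ds.$$

Now $\operatorname{osc}_\delta(M)$ is at most three times the maximum, over these intervals, of $\sup_{r\le t\le r'}|M(t)-M(r)|$. Summing (6.8) over the intervals and using Lemma 6.3, we obtain

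$$E[\operatorname{osc}_\delta(M)^\gamma]\le K\big((\delta|A|)^{\gamma/2-1}+1\big)|A|\le K|A|^{\gamma/2}\big(\delta+|A|^{-1}\big)^{\gamma/2-1}.\tag{6.11}$$

Since $\delta^{1/2}\le\delta^{1/2-1/\gamma}$, the bound (3.3) follows from (6.9), (6.10) and (6.11).

By Theorem 3.2, the sequence $(U_{A_n}(0))$ is tight. By (3.3) and the criterion above, $(U_{A_n})$ is tight in $D[0,\tau]$ and all its subsequential limits have continuous paths. Evaluation at any time is continuous at a continuous path, so each such limit has the Gaussian finite-dimensional distributions given by Theorem 3.2. These determine its law, and the proof is complete. ∎
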